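\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\Nm}{\mathrm N}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\newcommand{\sm}[4]{\begin{psmallmatrix}#1&#2\\#3&#4\end{psmallmatrix}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
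\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Her}{Her}

\begin{document}

\title[Fourier coefficients of Hermitian cusp forms]{Non-vanishing of Fourier coefficients of Hermitian cusp forms at almost all discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-zero Hermitian cusp form of degree $2$ and weight $k\ge3$, over any imaginary quadratic field, has a non-zero Fourier coefficient at almost every prime discriminant and at a positive proportion of the square-free discriminants. If $k\ge4$ and the form is not a Maass lift, it has one at almost every discriminant coprime to that of the field. We also prove the corresponding results in every degree.
\end{abstract}
\maketitle

\section{Introduction}

A modular form of higher degree can often be recognised from a thin, arithmetically defined set of its Fourier coefficients. Zagier \cite{Za} observed that the primitive coefficients suffice for Siegel cusp forms of degree $2$, and Yamana \cite{Ya} extended this to the classical tube domains. Saha \cite{Sa} showed that fundamental discriminants suffice in degree $2$, and B\"ocherer and Das \cite{BD} treated Siegel forms of any degree.

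Anamby and Das \cite{AD} studied Hermitian cusp forms of degree $2$ over the nine imaginary quadratic fields of class number $1$. They found $\gg X^{1-\varepsilon}$ discriminants up to $X$ which carry a non-zero coefficient and are square-free apart from a bounded power of the ramified prime. Recently Narahara \cite{Na} proved, for every field, degree and weight, that a positive proportion of the primes carry a non-zero coefficient. Both proofs extract a single elliptic cusp form from the given form. This form sees only some residue classes. It may also have complex multiplication (CM), in which case only $O(X(\log X)^{-1/2})$ of its first $X$ coefficients are non-zero. The same loss appears in the bounds for Siegel forms of odd degree in \cite{BD} and in the work of Das and Sarkar \cite{DS}.

Here we obtain the optimal order of magnitude $X$, and we show that outside the space of lifts almost no discriminant is missed. Let $K$ be \emph{any} imaginary quadratic field, with discriminant $D<0$ and ring of integers $\OO$. Let $S^n_k$ be the space of cusp forms of weight $k$ for the Hermitian modular group of degree $n\ge2$. We write $F\in S_k^n$ as
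\[
F(Z)=\sum_{T\in\Lambda_n^+}a(F,T)\,e(\tr TZ)\qquad(e(z)=e^{2\pi iz});
\]
see section~\ref{sec:not} for the notation. The \emph{discriminant} of $T$ is the positive integer $\Delta(T)=|D|^{\lfloor n/2\rfloor}\det T$.

Call a positive integer $\nu$ \emph{admissible} if $(\nu,D)=1$ and, when $n$ is even, $(-1)^{n/2}\nu$ is congruent modulo $D$ to the norm of an element of $\OO$. Every discriminant coprime to $D$ is admissible. Call $T$ \emph{cyclic} if $(\Delta(T),D)=1$ and $T$ has rank at least $n-1$ modulo every prime $p\nmid D$. For $n=2$ the rank condition says that $T$ is primitive. Put
\[
\cS(F)=\{\Delta(T): T\text{ cyclic},\ a(F,T)\ne0\}.
\]
``Almost all'' always refers to relative natural density.

\begin{thm}\label{th1}
Let $k\ge3$ and let $F\in S_k^2$ be non-zero.
\begin{itemize}
\item[(a)] $\cS(F)$ contains almost all admissible primes.
\item[(b)] $\#\{\nu\le X:\nu\text{ square-free},\ \nu\in\cS(F)\}\gg_F X$ for large $X$.
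\item[(c)] If $k\ge4$ and $F$ is not a Maass lift, then $\cS(F)$ contains almost all admissible integers.
\end{itemize}
\end{thm}

Thus \emph{every} set of admissible primes of positive upper density determines $F$. For $k\ge4$, every set of admissible integers of positive upper density determines $F$ up to a Maass lift.

In higher degree there are two kinds of exceptional forms. Let $\cM_k^n\subset S_k^n$ consist of the forms for which $a(F,T)$ depends only on the genus of $T$; we shall see that $\cM^2_k$ is the Maass space. Let $\Theta_k^n\subset S_k^n$ consist of the forms for which $a(F,T)=0$ unless $\Delta(T)$ is the norm of an ideal of $\OO$. Finally, let $\cE$ be the set of norms of ideals of the imaginary quadratic fields whose discriminant divides $D$. It has density zero.

\begin{thm}\label{th2}
Let $k>n\ge2$ and let $F\in S_k^n$ be non-zero. If $4\mid n$, assume in \textup{(a)} and \textup{(b)} that $\cS(F)\not\subset\cE$.
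\begin{itemize}
\item[(a)] $\cS(F)$ contains almost all admissible primes.
\item[(b)] $\#\{\nu\le X:\nu\text{ square-free},\ \nu\in\cS(F)\}\gg_F X$ for large $X$.
\item[(c)] If $k\ge2n$ and $F\notin\cM_k^n+\Theta_k^n$, then $\cS(F)$ contains almost all admissible integers.
\end{itemize}
\end{thm}

By (b), $\Theta^n_k=0$ unless $4\mid n$. The hypotheses are discussed in remarks~\ref{rmk:sharp} and~\ref{rmk:weight}. In particular, (b) fails for $k=n=2$, and (c) for all forms in $\cM_k^n$ would imply Lehmer's conjecture. We do not know whether the exceptional set in (c) is finite.

As in \cite{Sa,AD}, the proof passes through Fourier--Jacobi coefficients whose index has prime discriminant $m$. We use infinitely many $m$, chosen so that CM forms can be ruled out. Each $m$ supplies a newform $f$, and accounts for about half of the admissible $\nu$ with $a_f(\nu)\neq0$. This gives (a) and (b).

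The obstacle in (c) is that a single prime with $a_f(p)=0$ costs a set of positive density. Given an integer $d$ coprime to $D$, we therefore produce an $f$ with $a_f(d)\ne0$ whose level is \emph{polynomial} in $d$. Its existence comes from a $p$-adic computation and base change (section~\ref{sec:loc}), and the bound for its level from section~\ref{sec:jac}. A zero--one law then finishes the proof, thanks to the uniformity in part (b) of the following result on elliptic forms.

\begin{thm}\label{th3}
Let $\kappa\ge2$ and $N\ge2$.
\begin{itemize}
\item[(a)] Let $f_1,\dots,f_s$ be newforms of weight $\kappa$ and levels dividing $N$, no two of them twists of each other, with $f_1$ non-CM. Let $c(\nu)=\sum_iw_ia_{f_i}(\nu)$, where $w_i\in\C$ and $w_1\ne0$. Then $c(p)\ne0$ for almost all primes $p$, and the integers $\nu$ coprime to $N$ with $c(\nu)=0\ne a_{f_1}(\nu)$ have density zero.
\item[(b)] If $f$ is a non-CM newform of weight $\kappa$ and level at most $N$, then
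\[
\sum_{p>N,\ a_f(p)=0}\frac1p\ll_\kappa1.
\]
\end{itemize}
\end{thm}

This is proved in section~\ref{sec:ell}. Part (a) uses the method of Serre \cite{Se}. Part (b) rests on the work of Newton and Thorne \cite{NT}. It is related to Thorner's effective Sato--Tate theorem \cite{Th}, but we need it for primes as small as a power of the level.

\section{Notation and terminology}\label{sec:not}

We write $\Nm$ and $\Tr$ for the norm and trace of $K$, and $\chi_D$ for its quadratic character. Put $\OO^\#=D^{-1/2}\OO$, $\OO_p=\OO\otimes\Z_p$ and $K_p=K\otimes\Q_p$. For matrices, $g^*$ is the conjugate transpose and $T[g]=g^*Tg$. The letter $q$ denotes a prime dividing $D$. Implied constants may depend on $K$, $n$ and $k$.

\subsection{Hermitian modular forms}
The group $\Gamma_n=\mathrm U(n,n)\cap\GL_{2n}(\OO)$ acts on functions on $\mathcal H_n=\{X+iY: X,Y\in\Her_n(\C),\ Y>0\}$ by
\[
F|\sm abcd(Z)=\det(cZ+d)^{-k}F\bigl((aZ+b)(cZ+d)^{-1}\bigr).
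\]
Its principal congruence subgroups are denoted by $\Gamma_n(L)$. We put $\mathbf u(X)=\sm1X01$ and $\mathbf m(a)=\diag(a,a^{*-1})$.

Let $\Lambda_n$ be the lattice of Hermitian matrices with diagonal entries in $\Z$ and other entries in $\OO^\#$, and $\Lambda_n^+$ its positive definite part. The set $\supp F$ of all $T$ with $a(F,T)\ne0$ is stable under $T\mapsto T[g]$ for $g\in\GL_n(\OO)$. Two matrices in $\Lambda^+_n$ lie in the same \emph{genus} if they are $\SL_n(\OO_p)$-equivalent for every $p$. For $p\nmid D$, $\rk_pT$ is the rank of $T$ modulo $p$. The \emph{$j$-block} of $T$ is its lower right $j\times j$ submatrix, the empty matrix having discriminant $1$.

Since $\sqrt D\,T$ is alternating modulo $\sqrt D$, the discriminant is an integral polynomial on $\Lambda_n$ (see \cite[\S2.1]{Na}). We recall its structure at the ramified primes.

\begin{lem}\label{lem:ram}
Let $T\in\Lambda_j$ with $q\nmid\Delta(T)$. Over $\OO_q$, the matrix $T$ is equivalent to an orthogonal sum of $\lfloor j/2\rfloor$ binary matrices whose off-diagonal entries generate $\OO_q^\#$ and, if $j$ is odd, a unit of $\Z_q$.
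\end{lem}

\begin{proof}
A binary principal submatrix $B$ of this kind has $\sqrt D B\in\GL_2(\OO_q)$, so it splits off. We may thus assume that all entries lie in $\varpi\OO_q^\#$, with $\varpi$ a uniformiser, and must show that $j\le1$. For $j=2$ clearly $q\mid\Delta(T)$. For $j\ge3$, Chevalley's theorem gives a basis of $\Z_q^j$ whose first vector $x$ has $q\mid T[x]$. Dividing $x$ by $\varpi$ leaves the matrix in $\Lambda_j\otimes\Z_q$, so again $q\mid\Delta(T)$.
\end{proof}

For such a $B$, the number $-\Delta(B)$ is the norm of a unit modulo $D\Z_q$. This explains the definition of admissibility. Also $B[x]$ is a quaternary quadratic form over $\Z_q$ of unit discriminant, so it represents $1$.

\subsection{Hermitian Jacobi forms}
For $M\in\Lambda_j^+$ put $N_M=\Delta(M)$ if $j$ is even and $N_M=|D|\Delta(M)$ if $j$ is odd. Then
\begin{equation}\label{eq:T}
T=\begin{pmatrix}t&r^*\\r&M\end{pmatrix}\in\Lambda_{j+1}\quad\text{has}\quad\Delta(T)=N_M\,(t-M^{-1}[r]).
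\end{equation}
The group $A_M=(\OO^\#)^j/M\OO^j$, with the form $M^{-1}[r]\bmod\Z$, is the discriminant form of an even lattice of rank $2j$. Its level divides $N_M$, by \eqref{eq:T}.

Let $\phi$ be a Jacobi cusp form of weight $k$ and index $M$ for $\Gamma(L)\subset\SL_2(\Z)$ and all lattice translations, with coefficients $a(T)$ indexed as in \eqref{eq:T}. Its \emph{theta components}
\[
h_r(\tau)=\sum_ta(T)\,e\bigl(\Delta(T)\tau/N_M\bigr)\qquad(r\in A_M)
\]
lie in $S_{k-j}(\Gamma(LN_M))$. If $L=1$, they transform under the Weil representation of $A_M$. Translation multiplies $h_r$ by $e(-M^{-1}[r])$, and inversion acts by a multiple of the finite Fourier transform. This representation factors through $\SL_2(\Z/N_M)$ and is the tensor product of its $p$-parts. None of this depends on the class number; see for instance \cite[\S3]{Na}. It applies in particular to the Fourier--Jacobi coefficients of $F\in S_k^n$, with $j=n-1$ and $a(T)=a(F,T)$.

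For $n=2$, the \emph{Maass lift} of a Jacobi cusp form $\phi$ of index $1$ is the form $\sum_l(\phi|V_l)e(l\tau')\in S_k^2$, with the usual index raising operators $V_l$ (see \cite{Gr,Su,We}). Its first Fourier--Jacobi coefficient is $\phi$. Its coefficient at a matrix \eqref{eq:T} of content $c$ depends only on $c$, $\Delta(T)$ and $r/c\bmod\OO$.

\subsection{Elliptic modular forms}
Newforms $f=\sum a_f(\nu)e(\nu\tau)$ are normalised and may have any character. We fix an isomorphism $\C\cong\overline\Q_2$ and write $\rho_f$ for the irreducible $2$-adic Galois representation of $f$. If $f$ has CM by $E$ and $\nu$ is coprime to the level, then $a_f(\nu)=0$ unless $\nu$ is the norm of an ideal of $E$.

We use the following consequence of Atkin--Lehner theory (see \cite[\S4.6]{Mi}): if $(R,N)=1$, then a non-zero cusp form on $\Gamma_1(N)$ has a non-zero coefficient at an index coprime to $R$.

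\section{Proof of Theorems \ref{th1} and \ref{th2}}

\subsection{Reduction to Hermitian Jacobi forms}
For a positive integer $d$ coprime to $D$, let $\Lambda(d)$ be the set of $T\in\Lambda_n$ such that
\[
(\Delta(T),D)=1,\qquad v_p(\Delta(T))=v_p(d)\ \text{ and }\ \rk_pT=n-1\ \text{ for all }p\mid d.
\]
Let $F_d$ be the part of the Fourier series of $F$ supported on $\Lambda(d)$. This set is $\GL_n(\OO)$-stable and is a union of classes modulo $L=|D|d^2$. Hence $F_d$ is a linear combination of the $F|\mathbf u(X/L)$ with $X\in\Her_n(\OO)$. It is thus a cusp form for $\Gamma_n(L^2)$, and it is also invariant under the Siegel parabolic subgroup of $\Gamma_n$.

The next two propositions are proved in sections~\ref{sec:jac} and~\ref{sec:loc} respectively.

\begin{prop}\label{prop:small}
Let $F\in S_k^n$ be non-zero. Then $F_1\ne0$. Whenever $F_d\ne0$, there is a cyclic $T\in\supp F_d$ with $\tr T\le(2d)^{O(1)}$.
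\end{prop}

\begin{prop}\label{prop:sieve}
If $k\ge2n$ and $F\notin\cM_k^n+\Theta_k^n$, then $F_d\ne0$ for every $d$ coprime to $D$.
\end{prop}

The existence of a cyclic matrix in $\supp F$ is already contained in \cite{Na}; what we need is the dependence on $d$.

To pass to an index of prime discriminant we use a theorem of Weiss, in the explicit form of Thorner and Zaman \cite[Theorem 1.2]{TZ}: \emph{a primitive positive definite integral binary quadratic form of discriminant $\delta$ represents a prime $\ll|\delta|^{694}$.}

It follows that such a form $Q$, with coefficients bounded by an integer $Y\ge2$, represents a prime in $(Y,Y^{O(1)}]$. Indeed, after a substitution of size $Y^{O(1)}$ its first coefficient $a$ exceeds $Y$. The form $Q(u,(1+4aY)v)$ is then primitive, and its non-zero values exceed $Y$.

\begin{lem}\label{lem:prime}
Let $T\in\Lambda_n^+$ be cyclic, let $\ell\nmid2D$ be a prime and let $Y\ge\max(\ell,\tr T)$. There is $g\in\SL_n(\OO)$ such that the discriminant of the $(n-1)$-block of $T[g]$ is a prime $m\nmid2D\Delta(T)$ with $\leg m\ell=-1$ and $Y<m\le Y^{O(1)}$.
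\end{lem}

\begin{proof}
Put $P=|D|^{\lfloor(n-1)/2\rfloor}\det(T)\,T^{-1}$. For $g$ in $\SL_n(\OO)$ or $\SL_n(\OO_p)$, the discriminant in question is $P[z]$, where $z$ is the first column of $g^{*-1}$. Every vector of $\OO_p^n$ is a multiple of such a column, so $P[z]$ is an integral quadratic form on $\OO^n$. It takes a unit value at every prime, by cyclicity if $p\nmid D$ and by lemma~\ref{lem:ram} if $p\mid D$. At $\ell$ it takes all unit values, because all units of $\Z_\ell$ are norms.

Choose $x\in\OO^n$ with $\leg{P[x]}\ell=-1$, and then $y\in\ell\OO^n\setminus Kx$ with $(P[x],P[y])=1$. By the Chinese remainder theorem both can be taken of size $Y^{O(1)}$. The binary form $P[ux+vy]$ is primitive. So it takes a prime value $m=P[z]\le Y^{O(1)}$ which exceeds $Y$, $2|D|\Delta(T)$ and the norms of the $2\times2$ minors of $(x,y)$. As $m\equiv u^2P[x]\bmod\ell$, we have $\leg m\ell=-1$.

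Suppose that a prime ideal $\mathfrak p$ divides all entries of $z=ux+vy$. Then $\Nm\mathfrak p\mid m$, and $\mathfrak p$ divides the minors because $(u,v)=1$. This contradicts the size of $m$. Hence $z$ is unimodular, and it is the first column of a matrix in $\SL_n(\OO)$.
\end{proof}

\subsection{Reduction to elliptic cusp forms and proof of Theorem \ref{th2}}
Let $m\nmid2D$ be a prime, let $s=\pm1$, and let $f$ be a non-CM newform of weight $k-n+1$ and level dividing $(Dm)^2$. We say that $(f,m,s)$ \emph{belongs to} $F$ if the set
\[
\{\nu\text{ admissible}:\leg\nu m=s,\ a_f(\nu)\ne0,\ \nu\notin\cS(F)\}
\]
has density zero, and $\cS(F)$ contains almost all admissible primes $p$ with $\leg pm=s$. The following is proved at the end of section~\ref{sec:jac}.

\begin{prop}\label{prop:key}
Let $k>n$ and let $T\in\supp F$ be cyclic, with $\Delta(T)\notin\cE$ if $4\mid n$. Suppose that a prime $\ell\equiv1\bmod4D$ divides $\Delta(T)$ exactly once, and let $m$ be as in lemma~\ref{lem:prime}. Then some triple $(f,m,s)$ with $a_f(\Delta(T))\ne0$ belongs to $F$.
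\end{prop}

\begin{proof}[Proof of Theorem \ref{th2}(a)]
By proposition~\ref{prop:small}, or by hypothesis if $4\mid n$, there is a cyclic $T_0\in\supp F$ whose discriminant $\Delta_0$ lies outside $\cE$ if $4\mid n$. By lemma~\ref{lem:prime} we may assume that its $(n-1)$-block $M$ has $(N_M,\Delta_0)=1$. At integers $\nu$ coprime to $N_M$, the theta component containing $a(F,T_0)$ has coefficients $c(\nu)=\sum_fw_fa_f(\nu)$, a finite sum over newforms.

The continuous function $\sum_fw_fa_f(\Delta_0)\tr\rho_f$ takes the value $2c(\Delta_0)\ne0$ at the identity. By Chebotarev's theorem, $c(\Delta_0\ell)\ne0$ for some prime $\ell\equiv1\bmod4DN_M\Delta_0$. The corresponding matrix $T$ is cyclic, since its discriminant $\Delta_0\ell$ is coprime to $D\Delta(M)$. It satisfies the hypotheses of proposition~\ref{prop:key}.

Letting $Y$ grow in lemma~\ref{lem:prime}, we obtain triples $(f_i,m_i,s_i)$ belonging to $F$ with $m_1<m_2<\cdots$. The admissible primes with $\leg p{m_i}\ne s_i$ for all $i\le t$ have relative density $2^{-t}$. Now let $t\to\infty$.
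\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(b)]
The admissible integers are equidistributed in $\Omega=\prod_{p\nmid D}\Z_p$ for the Haar probability measure $\PP$. For a triple belonging to $F$ put
\[
\cA(f,m,s)=\{x\in\Omega:\leg{x_m}m=s,\ \ x_p\neq0\text{ and }a_f(p^{v_p(x)})\ne0\text{ for all }p\nmid Dm\}.
\]
The condition at $p$ can fail only if $p^2\mid x_p$, or if $p\mid x_p$ and $a_f(p)=0$. The probabilities $\delta_p\le1/p$ of these events are summable, by Theorem~\ref{th3}(b). So the integers failing the condition at some $p>Y$ have upper density $o(1)$ as $Y\to\infty$. Each single condition defines a set whose boundary is null.

It follows that the relative density of the admissible integers in a finite union of sets $\cA(f,m,s)$ equals the measure of that union. This remains true if we also impose $v_p(x)\le1$ for all $p$. The measure of one set $\cA(f,m,s)$ with this extra condition is a convergent product of positive factors. A triple exists by the proof of (a), so (b) follows.
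\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(c)]
Let $\cA$ be the union of the sets $\cA(f,m,s)$ over the countably many triples belonging to $F$. By the preceding proof, it suffices to show that $\PP(\cA)=1$.

For $x\in\Omega$ let $d_Y=\prod_{p\le Y,\,p\nmid D}p^{v_p(x)}$. By the Borel--Cantelli lemma, almost surely every reduced class modulo $4D$ contains a prime $p$ with $v_p(x)=1$. Also, the mean of $\log d_Y$ is $O(\log Y)$. So for fixed $B\ge1$ and $Y\to\infty$, the following hold with probability at least $1-O(1/B)-o(1)$:
\begin{equation}\label{eq:good}
d_Y\le Y^B,\qquad d_Y\notin\cE,\qquad\ell\,\|\,d_Y\text{ for some prime }\ell\equiv1\bmod4D.
\end{equation}

Fix coordinates $(x_p)_{p\le Y}$ satisfying \eqref{eq:good}. Propositions~\ref{prop:sieve} and~\ref{prop:small} give a cyclic $T\in\supp F\cap\Lambda(d_Y)$ of trace at most $Y^{O(B)}$. It has $\Delta(T)\notin\cE$ and $\ell\,\|\,\Delta(T)$. Lemma~\ref{lem:prime} and proposition~\ref{prop:key} now give a triple $(f,m,s)$ belonging to $F$ with $Y<m\le Y^{O(B)}$ and $a_f(\Delta(T))\ne0$.

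By multiplicativity $a_f(d_Y)\neq0$, so the conditions defining $\cA(f,m,s)$ hold at all $p\le Y$. For the other primes, Theorem~\ref{th3}(b) gives
\[
\sum_{p>Y}\delta_p\le\sum_{Y<p\le(Dm)^2}\frac1p+O(1)\ll_B1.
\]
Consequently
\[
\PP\bigl(\cA\mid(x_p)_{p\le Y}\bigr)\ge\frac{m-1}{2m}\prod_{p>Y}(1-\delta_p)\ge c_B>0,
\]
with $c_B$ independent of $Y$. By L\'evy's zero--one law, the left side tends almost surely to the indicator function of $\cA$. Hence $\PP(\cA)\ge1-O(1/B)$, and $B$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Parts (a) and (b) are special cases of Theorem~\ref{th2}, and they show that $\Theta_k^2=0$. It remains to identify $\cM_k^2$ with the space of Maass lifts.

The group $\SL_2(\OO_p)$ is generated by elementary matrices, and these preserve the class of the off-diagonal entry modulo $\OO_p$. So Maass lifts lie in $\cM^2_k$.

Conversely, let $F\in\cM_k^2$. Subtracting a Maass lift, we may assume that its first Fourier--Jacobi coefficient vanishes. A cyclic matrix $T=\sm t{\bar r}r{t'}$ represents $1$ over every $\OO_p$. It is therefore $\SL_2(\OO_p)$-equivalent to a matrix with last entry $1$ and off-diagonal entry congruent to $r$, and hence to $\sm{tt'}{\bar r}r1$. Thus $a(F,T)=0$ for all cyclic $T$, and $F=0$ by proposition~\ref{prop:small}.\qed

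\begin{rmk}\label{rmk:sharp}
(i) Theorem~\ref{th1}(b) fails in weight $2$. There is an octahedral newform $f$ of weight $1$, level $283$ and character $\chi_{-283}$ \cite{Se1}. The non-zero form $f-\bar f$ has no coefficients at $\nu$ with $\chi_{-283}(\nu)=1$. By \cite{BB} it corresponds to a Jacobi cusp form of weight $2$ and index $1$ for $D=-283$. Forms of weight $1$ are lacunary \cite{Se}, so the Maass lift $F$ has $\cS(F)$ of density zero.

(ii) The extra hypothesis for $4\mid n$ is needed. In this case there is $S\in\Lambda_n^+$ with $\Delta(S)=1$ (see \cite{CR,We}). For $D<-4$ and even $j>0$, the theta series $\sum_{g\in M_n(\OO)}(\det g)^je(\tr S[g]Z)$ lies in $\Theta_{n+j}^n$, and its coefficient at $S$ is positive.

(iii) For $n=3$ and $D<-4$, Ikeda's lift \cite{Ik} of Ramanujan's cusp form lies in $\cM_{14}^3$. Its coefficient at $T$ is $\tau(\Delta(T))$ when $\Delta(T)$ is square-free and coprime to $D$. The conclusion of Theorem~\ref{th2}(c) for this form would imply $\tau(p)\ne0$ for every $p\nmid D$.
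\end{rmk}

\section{Interlude on Hermitian Jacobi forms}\label{sec:jac}

\subsection{Non-vanishing of theta components}

\begin{lem}\label{lem:weil}
Let $M\in\Lambda_j^+$ with $(\Delta(M),D)=1$, and let $(h_r)$ transform under the Weil representation of $A_M$. Let $\Sigma\subset\Z/N_M$ be the set of classes $-N_MM^{-1}[r]$ with $h_r\ne0$.
\begin{itemize}
\item[(a)] $\Sigma$ is stable under multiplication by squares of units.
\item[(b)] If $j$ is odd and $\nu_0\in\Sigma$, then $\Sigma$ contains every $\nu\equiv\nu_0\bmod\Delta(M)$ which is admissible in degree $j+1$.
\end{itemize}
\end{lem}

\begin{proof}
The numbers $e(\nu/N_M)$ with $\nu\in\Sigma$ are the eigenvalues of $\sm1101$ on the span of the $h_r$. In $\SL_2(\Z/N_M)$ this matrix is conjugate to its $a^2$-th power for every unit $a$. This proves (a).

For (b) we change one prime $q\mid D$ at a time. By lemma~\ref{lem:ram}, the $q$-part of $A_M$ is $A=\OO_q/\sqrt D\OO_q$, with the form $Q(\mu)=u\Nm(\mu)/D$ for a unit $u$. On the units of $A$, the classes $-N_MQ(\mu)\bmod D\Z_q$ fill a coset of the unit norms. This is the admissible coset, because by \eqref{eq:T} these classes are discriminants.

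Fixing the components of $r$ away from $q$, we obtain a non-zero quotient of the Weil representation $\C[A]$. It is isomorphic to a subrepresentation $W$. We must show that, for each value of $Q$ on the units, $W$ contains a non-zero function supported on the corresponding fibre of $Q$.

Every fibre of $Q$ is a single non-unit or a pair of units. This is clear for odd $q$. For $q=2$ it is seen from the explicit forms, which up to a unit factor are $(x^2+y^2)/4$ on $(\Z/2)^2$ if $4\,\|\,D$, and $(x^2+2by^2)/8$ on $\Z/4\oplus\Z/2$, with $b$ odd, if $8\mid D$.

Suppose that some function in $W$ is non-zero at a non-unit. Projecting to an eigenspace of translation, we find a delta function in $W$. Its Fourier transform vanishes nowhere, and we project again.

Otherwise $W$ is supported on the units, and it contains some $w\ne0$ supported on one fibre. If $q=2$ and $4\,\|\,D$, there is only one such fibre and we are done. In the other cases the fibre is $\{\pm\mu\}$, and $w$ is odd because $\hat w(0)=0$. The pairing of two units has order $q$ in $\Q/\Z$ if $q$ is odd, and order $4$ if $q=2$. So $\hat w$ is non-zero at every unit.
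\end{proof}

The use of a lowest Taylor coefficient in the next lemma goes back to \cite{Za,Ya,BD}.

\begin{lem}\label{lem:rank}
Let $G$ be a cusp form for $\Gamma_n(L)$ which is invariant under the Siegel parabolic subgroup of $\Gamma_n$. Let $T\in\supp G$ have $(n-1)$-block $M$ and $j$-block $M'$, where $0\le j<n$. Let $R$ be coprime to $\Delta(M')$. Assume either that $(R,DL)=1$, or that $L=1$ and $R=|D|$. Then $\supp G$ contains a matrix with $(n-1)$-block $M$ whose principal submatrix on the first index and the last $j$ indices has discriminant coprime to $R$.
\end{lem}

\begin{proof}
The Fourier--Jacobi coefficient $\phi_M(\tau,z_1,z_2)$ of $G$, where $z_1,z_2\in\C^{n-1}$, is non-zero. Expand it in a Taylor series in the first $n-1-j$ coordinates of $z_1$ and $z_2$. Let $\phi'$ be a non-zero coefficient of lowest total degree $b$. Comparing lowest terms in the transformation laws shows that $\phi'$ is a Jacobi cusp form of weight $k+b$ and index $M'$ for $\Gamma(L)$. Its coefficient at $T'\in\Lambda_{j+1}^+$ is a linear combination of the $a(G,T_1)$, where $T_1$ has $(n-1)$-block $M$ and has $T'$ as the stated submatrix.

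So we need a non-zero coefficient of $\phi'$ with $(\Delta(T'),R)=1$. If $(R,LN_{M'})=1$, take a theta component $h_r\ne0$ and apply Atkin--Lehner theory to $h_r(N_{M'}\tau)$, which is a cusp form on $\Gamma_1(LN_{M'}^2)$. Otherwise $L=1$, $R=|D|$ and $j$ is odd, and lemma~\ref{lem:weil}(b) applies.
\end{proof}

\subsection{Cyclic matrices of small trace}
We need a Sturm bound valid for any class number. A crude one suffices, and the classical maximum argument (cf.\ \cite{PY}) provides it.

\begin{lem}\label{lem:sturm}
A non-zero cusp form $G$ of weight $k$ for $\Gamma_n(L)$ has a non-zero coefficient at some $T$ with $\tr T\le(2L)^{O(1)}$.
\end{lem}

\begin{proof}
The product $H$ of the $G|\gamma$, for $\gamma\in\Gamma_n(L)\backslash\Gamma_n$, is a non-zero cusp form for $\Gamma_n$ of weight $w\le kL^{O(1)}$. Each element of $\supp H$ dominates an element of $\supp G$, so it suffices to treat $H$.

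Let $(\det Y)^{w/2}|H|$ be maximal at $Z_0=X_0+iY_0$, and let $t$ be the minimum of $\tr TY_0$ on $\supp H$. The function $e(-t\zeta)H(X_0+\zeta Y_0)$ is bounded on $\mathrm{Im}\,\zeta\ge1/2$. The maximum principle gives
\[
e^{2\pi t}|H(Z_0)|\le e^{\pi t}\,2^{nw/2}|H(Z_0)|,
\]
so $t\le nw$.

By reduction theory we may take $Z_0=\gamma Z_1$, where $\gamma=\sm abcd$ lies in a fixed finite subset of $\SU(n,n)(\Q)$ and $Z_1$ lies in a fixed Siegel set. Thus $X_1\ll1$, $Y_1\gg1$, and $Y_1$ is comparable to its diagonal part. The same argument applied to $H|\gamma$ gives $\tr T_1Y_1\le nw$ for some $T_1>0$ in a fixed lattice. Hence $Y_1\ll w$, and
\[
Y_0^{-1}=(cZ_1+d)Y_1^{-1}(cZ_1+d)^*\ll w^2.
\]
The matrix $T$ attaining $t$ therefore has trace $\ll w^3$.
\end{proof}

\begin{proof}[\textbf{Proof of proposition \ref{prop:small}}]
Suppose that some matrix in $\supp F$ has a $j$-block of discriminant coprime to $D$, as is the case for $j=0$. Lemma~\ref{lem:rank} with $R=|D|$, followed by a permutation of the basis, gives the same for $j+1$. Hence $F_1\ne0$.

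Now let $F_d\ne0$ and $L=|D|d^2$, and call a quantity \emph{small} if it is at most $(2d)^{O(1)}$. We show by induction on $j\le n-1$ that $\supp F_d$ contains a small $T$ with $\rk_pT\ge j$ for all $p\nmid L$. The case $j=0$ is lemma~\ref{lem:sturm}, and the case $j=n-1$ is the assertion.

For square-free $R$ coprime to $D$, an element of $\SL_i(\OO/R)$ is a product of $O_i(1)$ elementary matrices. So it lifts to an element of $\SL_i(\OO)$ of size $R^{O(1)}$. Also, Hermitian matrices can be diagonalised modulo any $p\nmid D$.

Given $T$ for some $j\le n-2$, we may therefore make a small change of basis after which its $j$-block is invertible modulo all $p\mid\Delta(T)$ with $p\nmid L$. The $(n-1)$-block $M$ then has $\rk_pM\ge j$ for all $p\nmid L$, since $\rk_pM\ge n-2$ when $p\nmid\Delta(T)$. Let $R$ be the product of the primes which divide $\Delta(M)$ but not $L$. A small change of the last $n-1$ basis vectors makes the $j$-block invertible modulo $R$.

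Lemma~\ref{lem:rank} now gives $T_1=\sm t{r^*}rM\in\supp F_d$ with $\rk_pT_1\ge j+1$ for $p\mid R$. For the other $p\nmid L$ we have $\rk_pT_1\ge\rk_pM=n-1$.

It remains to make $T_1$ small. Replacing it by an equivalent matrix, we reduce $r$ modulo $M\OO^{n-1}$, so that $r$ is small. The rank conditions and membership of $\Lambda(d)$ persist when $t$ varies in its class modulo $LR$. The corresponding subseries of the theta component $h_r$ of $F$ is a non-zero cusp form of weight $k-n+1$ and small level. By the valence formula it has a non-zero coefficient with $t$ small.
\end{proof}

\subsection{Exclusion of CM forms}

\begin{proof}[\textbf{Proof of proposition \ref{prop:key}}]
We may assume that $T$ has the shape \eqref{eq:T} with $\Delta(M)=m$. Put $N=N_M$, which is $m$ for odd $n$ and $|D|m$ for even $n$. By lemma~\ref{lem:twist} below, the theta components of index $M$ decompose as $h_r=\sum_\cC h_r^\cC$ according to twist classes of newforms, and each family $(h_r^\cC)_r$ again transforms under the Weil representation. In particular $h_r^\cC$ is supported on the class $-NM^{-1}[r]$ modulo $N$.

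Choose a newform $f_\cC$ in each twist class. The twisting characters are defined modulo $N$. So if the class supporting $h_r^\cC$ is coprime to $N$, its coefficients on that class are $w_r^\cC a_{f_\cC}(\nu)$, with a constant $w_r^\cC$.

Since $a(F,T)\ne0$, some $f=f_\cC$ has $w_r^\cC a_f(\Delta(T))\ne0$. Put $s=\leg{\Delta(T)}m$. By lemma~\ref{lem:weil}, for every admissible $\nu$ with $\leg\nu m=s$, some $h_{r'}^\cC\ne0$ is supported on the class of $\nu$ modulo $N$.

Suppose that $f$ has CM by $E$. By lemma~\ref{lem:twist}, the conductor of the odd quadratic character $\chi_E$ divides $N$. As $a_f(\ell)\ne0$, we have $\chi_E(\ell)=1$. But $\ell\equiv1\bmod D$, and $\leg\ell m=-1$ by quadratic reciprocity. So the conductor divides $N/m$. There are three cases.
\begin{itemize}
\item If $n$ is odd, then $N/m=1$, which is impossible.
\item If $4\mid n$, then $a_f(\Delta(T))\ne0$ contradicts $\Delta(T)\notin\cE$.
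\item If $n\equiv2\bmod4$, then the class $-1\bmod D$ is admissible. So $a_f(\nu)\ne0$ for some $\nu\equiv-1\bmod D$ coprime to $N$, although $\chi_E(\nu)=-1$.
\end{itemize}
Hence $f$ is non-CM, and Theorem~\ref{th3}(a) applies to each $h_{r'}$ above. The matrices indexing its coefficients are cyclic, because their discriminants are coprime to $D\Delta(M)$ when admissible. Thus $(f,m,s)$ belongs to $F$.
\end{proof}

\section{Interlude on unramified representations}\label{sec:loc}

In this section we prove proposition~\ref{prop:sieve}. For $p\nmid D$ put $G_p=\mathrm U(n,n)(\Q_p)$ and $\epsilon=\chi_D(p)$, and let $\psi$ be a character of $\Q_p$ with kernel $\Z_p$. Haar measures give the integral points volume $1$.

\subsection{A local integral}
Let $\chi_1,\dots,\chi_n$ be unramified characters of $K_p^\times$. We write $I(\chi_n,\dots,\chi_1)$ for the normalised principal series of $G_p$. The Borel subgroup consists of the $\mathbf m(a)\mathbf u(X)$ with $a$ upper triangular, and $\chi_n,\dots,\chi_1$ are evaluated on the diagonal entries of $a$ in this order. Let $\varphi_n(X)$ be the value of the normalised spherical vector at $\sm10X1$. For the degenerate principal series, the following is a familiar formula for Siegel series.

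\begin{lem}\label{lem:int}
Let $T=\diag(p^v,1,\dots,1)$ and $b>v\ge0$. Put $c_j=\epsilon^{j-1}\chi_j(p)p^{-j}$. Then
\begin{equation}\label{eq:int}
\int_{p^{-b}\Her_n(\OO_p)}\varphi_n(X)\psi(\tr TX)\,dX=\prod_{j=1}^n(1-c_j)\cdot\sum_{i=0}^v(pc_n)^i.
\end{equation}
\end{lem}

\begin{proof}
Write $X=\sm x{z^*}zY$ and $p^a=\max(1,|x|_p)$. For $y\in\OO_p^{n-1}$, the substitution $X\mapsto X[\sm1{y^*}01]$ preserves $\varphi_n$, the domain and the measure. It replaces $z$ by $z+xy$ and adds $\Tr(z^*y)+xy^*y$ to $\tr TX$.

If $z\notin p^{-a}\OO_p^{n-1}$, the average of $\psi(\Tr(z^*y)+xy^*y)$ over $y$ vanishes, as one sees by shifting $y$ by $p^a\OO_p^{n-1}$. So we may restrict the integral to $z\in p^{-a}\OO_p^{n-1}$.

For $a>0$ we then have $X=\diag(x,Y')[\sm1{y^*}01]$, with $z=xy$ and $Y=Y'+xyy^*$. The Iwasawa decomposition in $\SL_2(\Q_p)$ gives
\[
\varphi_n(X)=(\chi_n(p)p^{1-2n})^a\varphi_{n-1}(Y').
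\]
The integral over $z$ is the Gauss integral
\[
p^{2a(n-1)}\int_{\OO_p^{n-1}}\psi(xy^*y)\,dy=(\epsilon p)^{a(n-1)}.
\]
For $a=0$ we simply have $\varphi_n(X)=\varphi_{n-1}(Y)$, and $z$ contributes $1$. Hence the left side of \eqref{eq:int} is the same integral in degree $n-1$ with $v=0$, multiplied by
\[
\int_{p^{-b}\Z_p}c_n^{\,a}\,\psi(p^vx)\,dx=(1-c_n)\sum_{i=0}^v(pc_n)^i.
\]
The lemma follows by induction.
\end{proof}

\subsection{Base change}
Let $\mathbf G=\mathrm{GU}(n,n)$, let $\mathbf G(\Q)^+$ consist of the rational elements with positive multiplier, and let $\cK=\mathbf G(\widehat\Z)$. We extend $F$ to an adelic cusp form $\Phi$ on $\mathcal H_n\times\mathbf G(\A_f)$ by setting $\Phi(\cdot,\gamma g)=F|\gamma^{-1}$ for $\gamma\in\mathbf G(\Q)^+$ and $g\in\cK$, and $\Phi=0$ elsewhere.

The space of adelic holomorphic cusp forms of weight $k$ is a semisimple $\mathbf G(\A_f)$-module. So $\Phi$ is a finite sum of $\cK$-fixed vectors $\Phi'$ lying in independent irreducible summands. Accordingly $F$ is the sum of the forms $F'=\Phi'(\cdot,1)\in S_k^n$.

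Fix one $\Phi'$. It is a pure tensor of a vector at the primes dividing $D$ and of spherical vectors at the primes $p\nmid D$. At such a $p$ it generates an irreducible spherical representation $\sigma_p$ of $G_p$.

For $k\ge2n$ the archimedean component is a holomorphic discrete series, hence cohomological. Shin's theorem \cite[Theorem A.1]{Sh} then provides a base change, compatible at all unramified primes, which is an isobaric sum of conjugate self-dual discrete representations. With the description of the discrete spectrum in \cite{MW}, this reads as follows.

\begin{thm}[Shin]\label{th:bc}
Let $k\ge2n$. There are conjugate self-dual unitary cuspidal representations $\tau_i$ of $\GL_{n_i}(\A_K)$ and integers $l_i\ge1$, with $\sum n_il_i=2n$, such that for every $p\nmid D$ the base change of $\sigma_p$ is the component at $p$ of
\[
\boxplus_i\bigl(\tau_i|\det|^{(l_i-1)/2}\boxplus\tau_i|\det|^{(l_i-3)/2}\boxplus\dots\boxplus\tau_i|\det|^{(1-l_i)/2}\bigr).
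\]
\end{thm}

The $2n$ Satake parameters at a prime $\mathfrak p\mid p$ thus fall into \emph{strings}
\[
\theta\,\Nm\mathfrak p^{(l-1)/2},\quad\theta\,\Nm\mathfrak p^{(l-3)/2},\quad\dots,\quad\theta\,\Nm\mathfrak p^{(1-l)/2}.
\]
Here $\Nm\mathfrak p^{-1/2}<|\theta|<\Nm\mathfrak p^{1/2}$, by Jacquet and Shalika \cite[Corollary 2.5]{JS}. The lengths $\lambda_1\ge\lambda_2\ge\cdots$ of the strings do not depend on $p$.

If $\lambda_1=n>\lambda_2$, the longest string comes from a conjugate self-dual Hecke character $\mu$, whose restriction to $\A_\Q^\times$ is $1$ or $\chi_D$. Hence exactly one of the following holds:
\begin{itemize}
\item[(I)] $\lambda_1>n$, or $\lambda_1=\lambda_2=n$;
\item[(II)] $\lambda_1=n>\lambda_2$ and $\mu|_{\A_\Q^\times}=\chi_D^{\,n}$;
\item[(III)] $\lambda_1=n>\lambda_2$ and $\mu|_{\A_\Q^\times}=\chi_D^{\,n-1}$; or $\lambda_1<n$.
\end{itemize}

\subsection{The exceptional cases}
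For non-degenerate $T$, let $J_T(\sigma_p)$ be the largest quotient of $\sigma_p$ on which each $\mathbf u(X)$ acts by $\psi_T(X)=\psi(\tr TX)$. With the appropriate choice of $\psi$, taking the $T$-th Fourier coefficient factors through this quotient.

The functor $J_T$ is exact. On a parabolically induced representation it is computed from the orbits of $\{\mathbf u(X)\}$ on the flag variety \cite[\S6]{BZ}. An orbit contributes only if the fibre at one of its points has non-zero $\psi_T$-coinvariants under the stabiliser of that point.

\begin{lem}\label{lem:I}
In case \textup{(I)}, $F'\in\cM_k^n$.
\end{lem}

\begin{proof}
Take $p$ split, so that $G_p=\GL_{2n}(\Q_p)$ and $X$ runs over $M_n(\Q_p)$. Then $\sigma_p$ is a subquotient of a representation induced from $\GL_{\lambda_1}\times\GL_{2n-\lambda_1}$, with a character on the first factor. If $\lambda_1=n$, the second factor also carries a character.

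Let $W$ be a $\lambda_1$-dimensional subspace of $\Q_p^n\oplus\Q_p^n$ which meets the first summand. The $\mathbf u(X)$ for which $X$ has image in this intersection stabilise $W$ and act trivially on the fibre, while $\psi_T$ is non-trivial on them. So $W$ does not contribute. Other subspaces exist only if $\lambda_1=n$, and they form one free orbit. Thus $\dim J_T(\sigma_p)\le1$, and $\SU(T)(\Q_p)\cong\SL_n(\Q_p)$ acts trivially on this space.

For $h\in\SU(T)(\A_f)$, consider the $T$-th Fourier coefficient of $\Phi'(\cdot,\mathbf m(h))$. It is a locally constant function of $h$, invariant under $\SU(T)(\Q)$ and $\SU(T)(\Q_p)$. By strong approximation it is constant, with value $a(F',T)$.

Let $T_1=T[g]\in\Lambda_n^+$ with $g\in\SL_n(\widehat\OO)$. By Landherr's theorem $T_1=T[\gamma]$ with $\gamma\in\GL_n(K)$. Correcting by an element of $\mathrm U(T)(\Q)$, we may assume $\det\gamma=1$. The value of our function at $h=\gamma g^{-1}$ is $a(F',T_1)$.
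\end{proof}

\begin{lem}\label{lem:II}
In case \textup{(II)}, $F'\in\Theta_k^n$.
\end{lem}

\begin{proof}
Let $p$ be inert, and put $r=\lfloor n/2\rfloor$ and $s=n-r$. The Satake parameters are the $\chi_j(p)^{\pm1}$. Up to the Weyl group we may thus assume, for $j\le s$, that $\chi_j(p)=p^{2j-1}$ if $n$ is even and $\chi_j(p)=-p^{2j-2}$ if $n$ is odd.

For even $n$ these are the parameters of the trivial representation $\omega$ of $\mathrm U(s,s)(\Q_p)$. For odd $n$ they are those of a spherical constituent of the unramified Weil representation $\omega$ on $C_c^\infty(K_p^s)$, attached to the Hermitian line $\langle1\rangle$; this is seen by evaluating at $0$. In the latter, $\mathbf u(X)$ acts as multiplication by $\psi(X[y])$. In both cases $\sigma_p$ is a subquotient of a representation induced from $\GL_r(K_p)\times\mathrm U(s,s)(\Q_p)$, with $\omega$ on the second factor.

Let $W\subset K_p^n\oplus K_p^n$ be isotropic of dimension $r$, and let
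\[
V=\{x\in K_p^n: x^*y'=0\text{ for all }(y,y')\in W\}.
\]
Then $\dim V\ge s$. The $\mathbf u(X)$ with $X$ in the $\Q_p$-span of the $xx^*$, $x\in V$, fix $W$ pointwise. They act on $W^\perp/W$ through the unipotent radical of a Siegel parabolic subgroup, since the image of $V\oplus0$ is isotropic. So $W$ contributes only if $T|_V=0$ when $n$ is even, and only if $T|_V$ is the norm of a linear form when $n$ is odd.

Then $T$ is, over $K_p$, the sum of $r$ hyperbolic planes and, for odd $n$, the line $\langle1\rangle$. Hence $a(F',T)\ne0$ forces $v_p(\Delta(T))$ to be even at every inert prime.
\end{proof}

\subsection{The remaining case}

\begin{lem}\label{lem:III}
In case \textup{(III)}, each $\sigma_p$ with $p\nmid D$ embeds in a principal series for which \eqref{eq:int} is non-zero for all $v$.
\end{lem}

\begin{proof}
Write the absolute values of the Satake parameters as $\Nm\mathfrak p^{e/2}$. By unitarity the exponents $e$ are $\pm e_1,\dots,\pm e_n$, with $0\le e_1\le\dots\le e_n$. The spherical constituent of a dominant principal series is a Langlands quotient, by the Gindikin--Karpelevich formula \cite[Theorem 3.1]{Ca}. Dually, $\sigma_p$ embeds in an antidominant series $I(\chi_n,\dots,\chi_1)$, for which $|\chi_j(p)|=p^{e_j}$. (For split $p$ we have $\chi_j(p)=\alpha_{n+1-j}/\alpha_{n+j}$, where the parameters $\alpha_i$ are in order of decreasing absolute value.)

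Let $2\le j\le n$. A string of length $l$ has at least $\min(l,j-1)$ exponents in $(-j,j)$. For $l\le n$ we have $\min(l,j-1)\ge l(j-1)/n$, strictly so if $l<n$. Summing over the strings, we find more than $2(j-1)$ exponents in $(-j,j)$. Therefore
\[
e_j<j\quad\text{and}\quad|c_j|<1\qquad(2\le j\le n).
\]

All exponents of a string of length $l$ lie in $(-l,l)$. If $\lambda_1<n$, it follows that $e_n<n-1$, so $|pc_n|<1$. If $\lambda_1=n$, it follows that $\chi_n(p)=\epsilon^{n-1}p^{n-1}$, so $pc_n=1$. In either case the sum in \eqref{eq:int} is non-zero.

We are done unless $c_1=1$, that is, $\chi_1(p)=p$. In that case $n\ge3$, because for $n=2$ there is a string of length $1$ and so $e_1<1$. Also $1=e_1\le e_2<2$. Let $\sigma'$ be the irreducible spherical subrepresentation of $I(\chi_2,\chi_1)$. By induction in stages we may replace $(\chi_2,\chi_1)$ by any pair whose principal series contains $\sigma'$. This does not affect $c_3,\dots,c_n$.

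If $\chi_2\ne\chi_1$, interchange their components at one place $\mathfrak p\mid p$ where they differ. This is allowed, since $e_2-e_1<1$ makes the corresponding principal series of $\GL_2(K_{\mathfrak p})$ irreducible. Afterwards $c_1\ne1$, and $|c_2|$ has not increased.

If $\chi_2=\chi_1$, write $\chi_1=\xi|\Nm|_p^{-1/2}$, with $\xi$ unitary and trivial on $\Q_p^\times$. Then $\sigma'$ is the spherical constituent of the representation of $\mathrm U(2,2)(\Q_p)$ induced from the character $\xi\circ\det$ of the Siegel parabolic subgroup. This representation is unitary, so it contains $\sigma'$, and it is contained in $I(\xi|\Nm|_p^{-1/2},\xi|\Nm|_p^{1/2})$. For the new pair, $c_1=p^{-2}$ and $|c_2|=p^{-1}$.
\end{proof}

\begin{proof}[\textbf{Proof of proposition \ref{prop:sieve}}]
The indicator function of $\Lambda(d)$ is a product of local functions at the primes dividing $L=|D|d^2$. Write each of them as a finite sum $\sum_X\beta_p(X)\psi(\tr TX)$ with $X\in L^{-1}\Her_n(\OO_p)$. Put $P_p=\sum_X\beta_p(X)\mathbf u(X)$ and $P=\prod_{p\mid L}P_p$. Then $(P\Phi)(\cdot,1)=F_d$.

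Since $F\notin\cM_k^n+\Theta_k^n$, lemmas~\ref{lem:I} and~\ref{lem:II} show that some component $\Phi'$ with $F'\ne0$ is in case (III). We have $\prod_{q\mid D}P_q\Phi'\ne0$, because $F_1'\ne0$ by proposition~\ref{prop:small}.

Let $p\mid d$ and $T=\diag(p^{v_p(d)},1,\dots,1)$. For large $b$, the operator
\[
\int_{p^{-b}\Her_n(\OO_p)}\psi_T(X)\,\mathbf u(-X)\,dX
\]
has the same effect on the spherical vector as on its image under $P_p$. Embed $\sigma_p$ as in lemma~\ref{lem:III} and evaluate the resulting function at $\sm0{-1}10$. This gives the non-zero integral \eqref{eq:int}. So $P_p$ does not annihilate the spherical vector. As $\Phi'$ is a pure tensor, $P\Phi'\ne0$, and hence $P\Phi\ne0$.

It remains to return to $F_d$. The group $\SU(n,n)(\Q)$ is dense in the normal subgroup $\SU(n,n)(\A_f)$ of $\mathbf G(\A_f)$. Hence $P\Phi$, like $\Phi$, is supported on $\mathbf G(\Q)^+\cK$. The group $\cK$ is the product of $\SU(n,n)(\widehat\Z)$ and the diagonal subgroup of $\cK$. The latter preserves the local conditions defining $\Lambda(d)$, so it fixes $P\Phi$. If $F_d$ were zero, then $P\Phi$ would vanish on $\SU(n,n)(\A_f)$, hence on $\cK$, and hence everywhere.
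\end{proof}

\begin{rmk}\label{rmk:weight}
The hypothesis $k\ge2n$ enters only through Theorem~\ref{th:bc}. For smaller weights, the conclusion of that theorem belongs to the endoscopic classification \cite{Mo}, whose last missing ingredient is the subject of the recent preprint \cite{HD}. Granting that conclusion, the same proof gives Theorem~\ref{th2}(c) for all $k>n$, and Theorem~\ref{th1}(c) for $k=3$.
\end{rmk}

\section{The case of elliptic modular forms}\label{sec:ell}

\subsection{Twist classes}
Let $\mathcal N$ be the set of newforms of weight $\kappa\ge2$ whose level divides $N^2$ and whose character has conductor dividing $N$. The space $S_\kappa(\Gamma(N))$ has a basis of forms $f(\delta\tau/N)$ with $f\in\mathcal N$ and $\delta\mid N^2$. For a twist class $\cC\subset\mathcal N$, let $S_\cC$ be the span of the basis elements with $f\in\cC$.

\begin{lem}\label{lem:twist}
If $f'\in\mathcal N$ is the twist of $f\in\mathcal N$ by $\chi$, then the conductor of $\chi$ divides $N$. Each $S_\cC$ is stable under $\SL_2(\Z)$.
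\end{lem}

\begin{proof}
Clearly $\chi$ is unramified outside $N$. Let $p^v\,\|\,N$ with $v\ge1$. The Weil--Deligne representation of $f$ at $p$ has conductor exponent at most $2v$, and its determinant has exponent at most $v$. If its two ramification breaks are equal, the first bound shows that they are at most $v-1$. If they differ, the larger one is the break of the determinant, and the same follows. So the ramification groups of upper index greater than $v-1$ act trivially. This also holds for $f'$, and hence for $\chi$.

For $p\equiv1\bmod N$, the Hecke operator $T_p$ on $S_\kappa(\Gamma(N))$ commutes with $\SL_2(\Z)$ and acts on $f(\delta\tau/N)$ by $a_f(p)$. By the first part, these eigenvalues are constant on each twist class. Conversely, if they agree for $f$ and $f'$, then $\rho_f$ and $\rho_{f'}$ become isomorphic over $\Q(e(1/N))$. By Frobenius reciprocity they are then twists of each other. So the $S_\cC$ are the joint eigenspaces of these operators.
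\end{proof}

\subsection{Proof of Theorem \ref{th3}(a)}
Realise all $\rho_i=\rho_{f_i}$ over a finite extension $\mathsf L$ of $\Q_2$. The image $\mathcal G$ of their sum is a compact $2$-adic Lie group, and $t_w=\sum w_i\tr\rho_i$ is an analytic function on it.

We claim that the zero set of $t_w$ has Haar measure zero. Otherwise $t_w$ vanishes on a coset $g_0\mathcal U$ of an open normal subgroup. By Ribet \cite[\S4]{Ri}, $\rho_1|_{\mathcal U}$ is absolutely irreducible. It is not isomorphic to any other $\rho_i|_{\mathcal U}$, since by Schur's lemma $\rho_i$ would then be a twist of $\rho_1$ by a character of $\mathcal G/\mathcal U$. So some element of the group algebra of $\mathcal U$ acts as $\rho_1(g_0)^{-1}$ on $\rho_1$ and as zero on the other $\rho_i$. This gives $2w_1=0$, a contradiction. The statement about primes now follows from Chebotarev's theorem.

For the statement about integers we may discard the CM forms, whose coefficients vanish outside a set of density zero. The claim then holds for every $w\ne0$. We show that it holds uniformly:
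\begin{equation}\label{eq:unif}
\eta(y):=\sup_{w\ne0}\ \frac1y\sum_{\substack{p\le y,\ p\nmid N\\ \sum_i w_ia_{f_i}(p)=0}}\log p\ \longrightarrow\ 0\qquad(y\to\infty).
\end{equation}
Applying an $\mathsf L$-linear functional and scaling, we may restrict $w$ to the compact set of vectors in $\mathsf L^s$ of maximum norm $1$. For such a $w$, the open and closed set $\{|t_w|\le\delta\}$ has arbitrarily small measure when $\delta$ is small. It contains the zero set of $t_{w'}$ whenever $\|w'-w\|\le\delta$. Compactness and Chebotarev's theorem give \eqref{eq:unif}.

Let $\mathcal B$ be the set of $\nu$ coprime to $N$ with $c(\nu)=0\ne a_{f_1}(\nu)$. If $\nu=p\nu'\in\mathcal B$ with $p\nmid\nu'$, then $p$ satisfies the relation in \eqref{eq:unif} for the non-zero vector $(w_ia_{f_i}(\nu'))_i$. The average of $\log\nu-\sum_{p\|\nu}\log p$ over $\nu\le X$ is bounded. Therefore
\[
\sum_{\nu\in\mathcal B,\ \nu\le X}\log\nu\ \le\ \sum_{\nu'\le X}\eta\Bigl(\frac X{\nu'}\Bigr)\frac X{\nu'}+O(X)=o(X\log X),
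\]
and $\mathcal B$ has density zero.\qed

\subsection{Proof of Theorem \ref{th3}(b)}
Let $\pi$ be the unitary automorphic representation of $f$, with central character $\omega_\pi$. By \cite[Theorem A]{NT}, $\Pi_j=\mathrm{Sym}^{2j}\pi\otimes\omega_\pi^{-j}$ is cuspidal for every $j\ge1$, so $L(s,\Pi_j)$ is entire. Its conductor is at most $N^{2j+1}$, because its ramification breaks do not exceed those of $\pi$. Its gamma shifts are $O(j\kappa)$, and its local roots have absolute value at most $1$.

Let $1<\sigma\le2$. In the Hadamard expansion of $-\frac{L'}L(\sigma,\Pi_j)$ \cite[Theorem 5.6]{IK}, the zeros contribute with a negative sign. We drop them, and we remove the Euler factors at the primes dividing the level $N_f$ of $f$. This gives
\begin{equation}\label{eq:had}
\sum_{p\nmid N_f}\sum_{a\ge1}X_j(g_p^a)\frac{\log p}{p^{a\sigma}}\le C_\kappa\,j\log(jN)\qquad(j\ge1).
\end{equation}
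Here $g_p\in\mathrm{SO}(3)$ is the adjoint Satake class, and $X_j$ is the irreducible character of dimension $2j+1$. For $j=0$ the sum is at most $(\sigma-1)^{-1}+O(1)$.

For $J\ge1$ consider the non-negative function
\[
\Bigl(\sum_{0\le i<J}X_{2i}\Bigr)^2=\sum_{j\le4J}b_jX_j.
\]
We have $b_j\ge0$, $b_0=J$ and $\sum b_j(2j+1)\le4J^4$. If $a_f(p)=0$, then $g_p$ is a half-turn, where the function equals $J^2$. Hence \eqref{eq:had} gives
\[
J^2\sum_{p>N,\ a_f(p)=0}\frac{\log p}{p^\sigma}\le\frac J{\sigma-1}+O_\kappa(J^5\log N).
\]
For $i\ge0$ take $y=N^{2^i}$, $\sigma=1+1/(2\log y)$ and $J=\lceil2^{i/4}\rceil$. We obtain
\[
\sum_{y<p\le y^2,\ a_f(p)=0}\frac1p\ \ll_\kappa\ \frac1J+\frac{J^3\log N}{\log y}\ \ll\ 2^{-i/4}.
\]
Summing over $i$ completes the proof.\qed

\end{document}
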